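\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Nonlinear decay of harmonic moments in Laplacian growth with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The harmonic moments $M_k$ of the oil around an air bubble in a Hele-Shaw cell are constants of the motion when surface tension is absent. Leshchiner {\it et al.} observed that surface tension makes them decay, but their formula for $\ud M_k/\ud t$ has no definite sign. We prove decay for classical solutions of the full nonlinear problem, with no restriction on the number, depth or thickness of the fjords. If a bubble with $n$-fold symmetry ($n\ge3$) grows without bound and the pumping rate tends to zero, then all moments with $k\ge1$ tend to zero outside a set of times of zero density. For the pumping law of the experiments, with or without the wetting correction, $M_k=O(t^{-(k-2)/3})$ for all but an arbitrarily small fraction of the time. This exponent is optimal. Without symmetry, the same bound holds at all times for $k\ge3$ and most choices of the origin, and the isoperimetric ratio stays bounded. When the pumping is below half the linear instability threshold, every bubble that remains smooth becomes circular.
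\end{abstract}

\maketitle

\section{INTRODUCTION}

\subsection{Radial viscous fingering}

Air that displaces oil between two closely spaced plates forms fingers, which are separated by fjords of oil \cite{ST}. Let the air occupy a bounded domain $\Omega(t)$ in the plane $z=x+iy$, with boundary $\Gamma(t)$ and exterior $D(t)$. We write $l$ for arc length, $\tau$ for the counterclockwise unit tangent, $\nu$ for the unit normal pointing into the oil, and $\kappa$ for the curvature, which is positive for a convex bubble. Thus $\ud\nu=\kappa\,\ud z$ and $\ud\tau=-\kappa\nu\,\ud l$. The area of the bubble is $\pi R^2$ and its perimeter is $2\pi L$, so $L\ge R$. The pumping rate is $Q(t)=2\pi R\dot R\ge0$.

By Darcy's law the oil velocity is the gradient of a harmonic potential. We write this potential as $Qg/2\pi+\gamma q$. Here $g$ is the Green function of $D$, which vanishes on $\Gamma$ and grows like $\log|z|$, and $q$ is bounded and harmonic in $D$. The normal velocity $V$ of the interface and the pressure jump across it are given by
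\begin{equation}
V=\frac{Q}{2\pi}\,\partial_\nu g+\gamma\,\partial_\nu q,\qquad
q=\kappa+\omega\quad\text{on }\Gamma. \label{model}
\end{equation}
In the standard model $\omega=0$ and $\gamma=\sigma b^2/12\mu$, where $\sigma$ is the surface tension, $b$ the gap and $\mu$ the oil viscosity.

The term $\omega$ accounts for the film left on the plates. The correction of Park and Homsy \cite{PH} multiplies $\gamma$ by $\pi/4$ and gives $\omega=BV^{2/3}$ for $V\ge0$, with $B=(30.4/\pi b)(\mu/\sigma)^{2/3}$. The sign is such that the film resists the motion. We assume only that
\begin{equation}
\omega V\ge0,\qquad |\omega|\le B|V|^{2/3}, \label{wet}
\end{equation}
so parts of the interface may recede. The standard model is the case $B=0$.

By a solution we mean a classical one: $\Gamma(t)$ is a $C^1$ family of Jordan curves with H\"older continuous curvature, and $q$ is $C^1$ up to $\Gamma$. Our estimates hold for as long as the solution exists. Statements about $t\to\infty$ refer to solutions that exist for all time.

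The strength of the pumping is measured by the dimensionless number
\begin{equation}
C=\frac{QR}{2\pi\gamma}=\frac{R^2\dot R}{\gamma}.
\end{equation}
If $C$ is constant, then $R^3=R(0)^3+3C\gamma t$, and $Q$ falls off like $t^{-1/3}$. In the standard model, the choice $C=3n^2-1$ keeps the $n$-fold perturbation of a circle the fastest growing one \cite{Bataille,Paterson}.

\subsection{The decay problem}

For an origin inside the bubble, the harmonic moments are
\begin{equation}
M_k=\frac1\pi\int_D z^{-k}\,\ud x\,\ud y,\qquad k\ge1,
\end{equation}
with the integral cut off at a large circle if $k\le2$. Without surface tension they are conserved, a property discovered by Richardson for the interior problem \cite{Richardson}.

Leshchiner, Thrasher, Mineev-Weinstein and Swinney \cite{LTMS} grew nearly $n$-fold bubbles, $5\le n\le14$, at constant $C$. Their main finding was that all the measured moments decay. They also derived an evolution law, which for $B=0$ and with our sign conventions reads
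\begin{equation}
\frac{\ud M_k}{\ud t}=\frac{\gamma k(k+1)}{\pi}\oint_\Gamma\frac{\nu^2}{z^{k+2}}\,\ud l. \label{law}
\end{equation}
This law does not by itself imply decay. The phase of the integral is not tied to that of $M_k$, and the contour grows longer as fingers develop.

Our route to decay is through the distance $d(t)$ from the origin to the oil. Since $D$ lies in $|z|\ge d$,
\begin{equation}
|M_k|\le\frac{2}{k-2}\,d^{\,2-k},\qquad k\ge3. \label{Md}
\end{equation}
We show that surface tension drives the fjords away from the center, however complicated the pattern is.

\subsection{Overview}

Section II reviews earlier work. Section III bounds the power that the pump can deliver to an interface of arbitrary shape. Section IV shows that a fjord near the center of a symmetric bubble dissipates energy at a definite rate. Section V combines these facts to prove decay (Theorem \ref{sym}), treats bubbles without symmetry (Theorems \ref{gen} and \ref{slow}), and shows that the decay exponent is optimal. Section VI discusses what remains open.

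\section{EARLIER WORK}

\subsection{Time-dependent pumping}

Self-similar noncircular shapes at constant $C$ were computed by Li, Lowengrub, Leo and Cristini \cite{LLLC}. Simulations and experiments by Li, Lowengrub, Fontana and Palffy-Muhoray \cite{LLFP} indicate that this pumping law suppresses branching and selects a symmetric shape. Anjos {\it et al.} \cite{Anjos} reached a similar conclusion numerically with wetting included. These studies do not give bounds valid for all initial shapes.

\subsection{Rigorous results}

Without pumping, surface tension shortens the interface, and nearly circular shapes relax to circles \cite{Chen,CP,YT}. Cheng, Coutand and Shkoller \cite{CCS} proved algebraic decay under time-dependent injection for small perturbations of a circular viscous drop, which is the stable configuration. For such drops without surface tension, Lin \cite{Lin} expressed the rate of approach to a circle through the moments. We know of no earlier proof that the moments of a strongly fingered expanding bubble decay.

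The idea that dissipation controls geometry appears in the inequalities of Bernis for thin films \cite{Bernis} and in work on the Mullins-Sekerka flow \cite{JMPS}. The first setting assumes small slopes. In the second, the dissipation is an integral over both phases. Here it is an integral over the oil alone, which may be arbitrarily thin, so a different argument is needed.

\section{THEORY OF THE PERIMETER AND THE DISSIPATION}

\subsection{Derivation of a bound on $\ud L/\ud t$}

Let
\[
f(w)=rw+u_0+\sum_{j\ge1}u_jw^{-j},\qquad r>0,
\]
map $|w|>1$ conformally onto $D$. It is $C^2$ up to the unit circle \cite{Pommerenke}. Angle brackets denote the average over $w=e^{i\phi}$. The area formula and $r=\langle f'\rangle$ give
\begin{equation}
\sum_{j\ge1}j|u_j|^2=r^2-R^2,\qquad R\le r\le\langle|f'|\rangle=L. \label{area}
\end{equation}
We put $q_j=\langle qw^{-j}\rangle$ and define
\begin{gather*}
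\cD=\int_D|\nabla q|^2\,\ud x\,\ud y=4\pi\sum_{j\ge1}j|q_j|^2,\\
E=\oint_\Gamma\omega V\,\ud l,\qquad W=\oint_\Gamma|\omega|^{5/2}\,\ud l.
\end{gather*}
The quantities $\cD$ and $E$ measure the dissipation in the oil and at the meniscus. By (\ref{wet}),
\begin{equation}
W\le B^{3/2}E. \label{WE}
\end{equation}
Since $\partial_\nu g\,\ud l=\ud\phi$, Eq.~(\ref{model}) and Green's formula give
\begin{equation}
2\pi\dot L=\oint_\Gamma\kappa V\,\ud l=Qq_0-\gamma\cD-E. \label{energy}
\end{equation}

The difficulty is the source term $Qq_0$, because $\cD$ does not contain $q_0$. We recover $q_0$ from the geometry. The relation $\ud\nu=\kappa\,\ud z$ reads $\partial_\phi\nu=i\kappa wf'$. Dividing by $iw$ and integrating by parts, we find
\begin{equation}
\langle\kappa f'\rangle=\langle\nu/w\rangle, \label{identity}
\end{equation}
and the right side has modulus at most 1. With $\kappa=q-\omega$ this becomes
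\[
rq_0=\langle\nu/w\rangle+\langle\omega f'\rangle+\sum_{j\ge1}ju_jq_{j+1}.
\]
The Cauchy-Schwarz inequality now yields
\begin{equation}
rq_0\le1+\frac1{2\pi}\oint_\Gamma|\omega|\,\ud l+\sqrt{\frac{X\cD}{4\pi}}, \label{q0}
\end{equation}
where, by (\ref{area}),
\begin{equation}
X=\sum_{j\ge1}\frac{j^2}{j+1}|u_j|^2\le r^2-R^2. \label{X}
\end{equation}

Fix $0<\theta\le1$. Completing the square gives
\[
\frac Qr\sqrt{\frac{X\cD}{4\pi}}-\theta\gamma\cD
\le\frac{Q^2X}{16\pi\theta\gamma r^2}
=2\pi\dot R\,\frac{CX}{8\theta r^2}.
\]
For the wetting terms we use $Q/2\pi r\le\dot R$ and (\ref{wet}):
\begin{align*}
\frac{Q}{2\pi r}\oint_\Gamma|\omega|\,\ud l-\theta E
&\le\oint_\Gamma|\omega|(\dot R-\theta|V|)\,\ud l\\
&\le2\pi LB\theta^{-2/3}\dot R^{5/3}.
\end{align*}
The last step holds because the integrand is positive only where $|V|<\dot R/\theta$. Inserting (\ref{q0}) and these two bounds into (\ref{energy}), we obtain
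\begin{multline}
\dot L+\frac{1-\theta}{2\pi}(\gamma\cD+E)\\
\le\Bigl(\frac Rr+\frac{CX}{8\theta r^2}\Bigr)\dot R
+B\theta^{-2/3}\dot R^{5/3}L. \label{master}
\end{multline}
Both $R/r$ and $X/r^2$ are at most 1 for every shape.

\subsection{Integrated form}

We take $\theta=1/2$ in (\ref{master}) and apply Gronwall's inequality. The result is
\begin{equation}
L(T)+\frac1{4\pi}\int_0^T(\gamma\cD+E)\,\ud t\le J(T), \label{budget}
\end{equation}
where
\begin{multline}
J(T)=\Bigl[L(0)+R(T)+\frac{1}{16\pi^2\gamma}\int_0^TQ^2\,\ud t\Bigr]\\
\times\exp\Bigl(2B\int_0^T\dot R^{5/3}\,\ud t\Bigr). \label{J}
\end{multline}
The initial bubble enters $J$ only through its area and perimeter.

We shall consider two classes of pumping laws.

(P1) {\it Vanishing rate:} $Q\to0$, $R\to\infty$ and $B=0$. Then $J(T)=o(R^2)$, and hence also $J(T)=o(T)$.

(P2) {\it Power law:} $t^\beta Q(t)$ tends to a positive constant, where $0\le\beta\le1/3$. If $B>0$ we also require $\beta>1/5$. Then $R$ is of order $t^{(1-\beta)/2}$, the exponential in (\ref{J}) is bounded, and $J(T)=O(T^{1-2\beta})$.

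The experimental law, constant $C$, is (P2) with $\beta=1/3$.

\subsection{Refinement for slow pumping}

We shall also need the inequality
\begin{equation}
\frac Rr+\frac{3X}{2r^2}\le\frac LR. \label{twelve}
\end{equation}
To prove it, scale so that $r=1$ and let $Y=\sum j^2|u_j|^2/(j+2)$. Carleman's inequality \cite{Carleman} states that for a function $F$ analytic in the unit disk, the mean of $|F|^2$ over the disk is at most $\langle|F|\rangle^2$. For $F(\zeta)=f'(1/\zeta)$ it gives $\Lambda\equiv\sqrt{1+Y}\le L$. From (\ref{area}) we also have $\Lambda^2\le2-R^2\le R^{-2}$.

Since $3/(j+1)\le2/j+1/(j+2)$, we have $3X/2\le1-R^2+Y/2$. Because $R\le1$, we have $R+1-R^2\le1/R$. Finally,
\[
\frac Y2=(\Lambda-1)\frac{\Lambda+1}{2}\le\frac{L-1}{R}.
\]
Adding the last two bounds proves (\ref{twelve}).

\section{DISSIPATION IN THE FJORDS}

This section concerns a single instant. We use only that $q$ is harmonic in $D$ and equals $\kappa+\omega$ on $\Gamma$. The letter $K$ denotes absolute constants.

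\subsection{The pressure at a point}

The capillary part of the oil pressure is proportional to $-q$. An isolated circular drop can have a high pressure and no dissipation. The first lemma shows that oil connected to infinity cannot.

\begin{lemma}\label{point}
Let $z_0\in D$ lie at distance $\delta$ from $\Gamma$. Suppose that $\lambda=-q(z_0)>0$, and put $s=\min(1,\lambda\delta)$. Then
\[
s^5\le K(\delta^2\cD+\delta^{3/2}W).
\]
\end{lemma}

{\it Proof.} By translation and scaling we take $z_0=0$ and $\delta=1$. Write $z=\varrho e^{i\alpha}$ and set $\varrho_*=1+4/\lambda\le5/s$. Call $\zeta\in\Gamma$ {\it visible} if the segment $[0,\zeta)$ lies in $D$. We shall find a visible arc on which $\kappa$ differs appreciably from $-\lambda$.

{\it Step 1: choice of the arc.} Let $\mathcal T$ be the compact set of points $\zeta\in\Gamma$ for which $[0,\zeta]$ lies in $\overline D$ and is tangent to $\Gamma$ at $\zeta$. Let $\varrho_1$ be the smaller of $\varrho_*$ and the distance from 0 to $\mathcal T$. The points of $\Gamma$ nearest to 0 are visible and are not in $\mathcal T$, so $\varrho_1>1$.

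The visible points form an open and closed subset of $\Gamma\cap\{\varrho<\varrho_1\}$. The subset is open because the ray to such a point is transversal to $\Gamma$. For a limit point $\zeta$, the segment $[0,\zeta]$ lies in $\overline D$. Any earlier contact with $\Gamma$ would be tangential, and so would be a point of $\mathcal T$ with $\varrho<\varrho_1$. Hence the subset is closed. Each component of $\Gamma\cap\{\varrho<\varrho_1\}$ is therefore visible everywhere or nowhere. The whole of $\Gamma$ is not visible, since its farthest point is reached through the air.

There are now two cases.

(i) If $\varrho_1=\varrho_*$, a visible arc runs from a nearest point $\zeta_0$ to a point $\zeta_1$ with $|\zeta_1|=\varrho_*$.

(ii) If $\varrho_1<\varrho_*$, choose $\zeta_1\in\mathcal T$ with $|\zeta_1|=\varrho_1$. By minimality, $[0,\zeta_1)$ does not meet $\Gamma$. The curve is radial at $\zeta_1$, so exactly one of its two branches there enters $\{\varrho<\varrho_1\}$. Let $\zeta\to\zeta_1$ along that branch. The first point of $\Gamma$ on $[0,\zeta]$ also tends to $\zeta_1$, so it eventually lies on the same branch. The component containing this branch is therefore visible. Let $\zeta_0$ minimize $\varrho$ on it.

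In both cases we have an arc from $\zeta_0$ to $\zeta_1$, visible except possibly at $\zeta_1$, on which $1\le\varrho_0\equiv|\zeta_0|\le\varrho\le\varrho_*$. The ray is normal to $\Gamma$ at $\zeta_0$.

{\it Step 2: comparison with a circle.} On this arc put $h=-z\cdot\nu\ge0$ and $F=h-\lambda\varrho^2/2$. Then
\[
\ud F=-(\kappa+\lambda)\varrho\,\ud\varrho,\qquad
h\,\ud l=\varrho^2|\ud\alpha|,
\]
and $h(\zeta_0)=\varrho_0$. In case (ii), $h(\zeta_1)=0$. In case (i), $\varrho_0=1$ and $h(\zeta_1)\le\varrho_*$, so
\[
F(\zeta_0)-F(\zeta_1)\ge1-\varrho_*+\frac\lambda2(\varrho_*^2-1)=4+\frac4\lambda.
\]
In either case $F$ drops by at least $\varrho_0$.

Let $\Sigma$ be the part of the arc from $\zeta_0$ to the first point where $F$ has dropped by $\varrho_0/2$. On $\Sigma$,
\[
2h\ge\varrho_0+\lambda(\varrho^2-\varrho_0^2)\ge\varrho^2/\varrho_*,
\]
because $\varrho_0\le\varrho_*$ and $\lambda\varrho_*\ge1$. Thus $|\ud\varrho|\le\ud l\le2\varrho_*|\ud\alpha|$. Integrating $\ud F$ over $\Sigma$ gives
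\begin{equation}
\int_\Sigma|\kappa+\lambda|\,|\ud\alpha|\ge\frac1{4\varrho_*^2}\ge\frac{s^2}{100}. \label{lower}
\end{equation}

{\it Step 3: integration along rays.} On $\Sigma$ we have $\kappa+\lambda=q-q(0)-\omega$. Distinct points of $\Sigma$ are joined to 0 by distinct rays within the oil. The mean value property gives $|\nabla q|\le K\sqrt\cD$ for $\varrho\le1/2$. Therefore
\begin{align*}
\int_\Sigma|q-q(0)|\,|\ud\alpha|
&\le K\sqrt\cD+\int_{D'}\frac{|\nabla q|}{\varrho}\,\ud x\,\ud y\\
&\le K\sqrt{\cD\log(2\varrho_*)}\le K\sqrt{\cD/s},
\end{align*}
where $D'=D\cap\{1/2<\varrho<\varrho_*\}$. The total angle is at most $2\pi$ and $|\ud\alpha|\le\ud l$, so H\"older's inequality gives $\int_\Sigma|\omega|\,|\ud\alpha|\le KW^{2/5}$. With (\ref{lower}) we obtain $s^2\le K\sqrt{\cD/s}+KW^{2/5}$. Hence $s^5\le K\cD$ or $s^5\le KW$. \hfill$\square$

\subsection{The innermost fjord}

Suppose that $\Omega$ is invariant under rotation by $2\pi/n$ about the origin, with $n\ge3$. The origin belongs to $\overline\Omega$ by Brouwer's fixed point theorem. It is not on $\Gamma$, since no tangent line is invariant under the rotation. So $d>0$ and the moments are defined.

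\begin{lemma}\label{fjord}
There is an absolute constant $c_0>0$ such that every such bubble with $d<R/4$ satisfies
\[
d^{\,2}\cD+d^{\,3/2}W\ge c_0.
\]
\end{lemma}

{\it Proof.} Scale so that $d=1$. We may assume that $\varepsilon=\cD+W$ is smaller than a suitable absolute constant. The idea is that the tension along the end of a fjord must be balanced by pressure or by friction, and both require dissipation.

{\it Step 1: isolating the fjord.} Choose $z_*\in\Gamma$ with $|z_*|=1$. Let $S$ be the component of $D\cap\{|z|<4\}$ that has $z_*$ on its boundary. That boundary consists of a set $\Gamma_S$ of arcs of $\Gamma$ in $|z|<4$, and a subset $Z$ of the circle $|z|=4$.

Since $R>4$, a path in $\Omega\cap\{|z|\le4\}$ joins the origin to this circle. Its rotations form a connected set, disjoint from $\overline S$, that contains $n$ equally spaced points of the circle. Two continua in a disk that join interlaced pairs of boundary points must meet. Hence $Z$ lies in one of the $n$ arcs between these points.

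After a rotation we may assume $|\arg z|\le\pi/3$ on $Z$. Then $|z-14|^2\le156<12.5^2$ on $Z$. The function
\[
\psi(z)=\max(|z-14|-12.5,\,0)
\]
therefore vanishes near $Z$. It has Lipschitz constant 1, is at most $5.5$ on $S$, and is at least $1/2$ at $z_*$. An arc of length $1/4$ starting at $z_*$ shows that
\begin{equation}
I\equiv\int_{\Gamma_S}\psi^4\,\ud l\ge4^{-5}. \label{Ilow}
\end{equation}

{\it Step 2: balance of forces.} The vector field $\xi=\psi^4\,(z-14)$ satisfies $\tau\cdot\partial_l\xi\ge\psi^4$ on $\Gamma_S$ and $0\le\nabla\cdot\xi\le K\psi^3$ in $S$. We integrate by parts along $\Gamma_S$ and apply the divergence theorem in $S$, whose outward normal is $-\nu$:
\begin{align*}
I&\le\int_{\Gamma_S}\kappa\,\xi\cdot\nu\,\ud l\\
&=-\int_S\nabla\cdot(q\xi)\,\ud x\,\ud y-\int_{\Gamma_S}\omega\,\xi\cdot\nu\,\ud l.
\end{align*}
In $S$ the distance $\delta(z)$ to $\Gamma$ is at most 5. For small $\varepsilon$, Lemma \ref{point} then forces $s<1$ wherever $q<0$, and gives
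\[
-q\le K\varepsilon^{1/5}\delta^{-7/10}\le K\varepsilon^{1/5}\delta^{-3/4}.
\]
Using H\"older's inequality for the terms with $\nabla q$ and $\omega$, we find
\begin{multline}
I\le K\varepsilon^{1/5}\int_S(\psi^4/\delta)^{3/4}\,\ud x\,\ud y\\
+K\cD^{1/2}+KW^{2/5}I^{3/5}. \label{force}
\end{multline}

{\it Step 3: the layer next to the interface.} Let $0<v\le10^{-3}$, and let $z\in S$ satisfy $\delta(z)<v\psi(z)^4$. Let $U_z$ be the disk about $z$ of radius $2v\psi(z)^4$. This radius is at most $\psi(z)/2$. Hence $\psi\ge\psi(z)/2$ on $U_z$, and $U_z$ misses $Z$.

Go from $z$ straight to a nearest point of $\Gamma$, and then along $\Gamma$ for a length $v\psi(z)^4$. This path stays in $U_z$. It cannot reach $Z$, so its second part lies in $\Gamma_S$. It follows that
\[
{\rm area}(U_z)\le64\pi v\int_{\Gamma_S\cap U_z}\psi^4\,\ud l.
\]
By the Vitali covering lemma, the subset of $S$ where $\psi^4/\delta>1/v$ has area at most $KvI$. Integrating over the level sets and using $3/4<1$, we see that the integral in (\ref{force}) is at most $K(1+I)$.

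Thus $I\le K\varepsilon^{1/5}(1+I)$. Together with (\ref{Ilow}), this bounds $\varepsilon$ from below. \hfill$\square$

\section{RESULTS}

\subsection{Symmetric bubbles}

Our main result follows by comparing Lemma \ref{fjord} with (\ref{budget}). The upper density of a set of times is the upper limit, as $T\to\infty$, of the fraction of $[0,T]$ that the set occupies.

\begin{theorem}\label{sym}
Consider a solution of (\ref{model}) and (\ref{wet}) with $n$-fold symmetry, $n\ge3$, so that $M_1=M_2=0$. For any pumping law and any $\rho>0$, the total time in $[0,T]$ during which $d<\min(\rho,R/4)$ is at most
\begin{equation}
\frac{4\pi}{c_0}\Bigl[\frac{\rho^2}{\gamma}+(B\rho)^{3/2}\Bigr]J(T). \label{time}
\end{equation}
In particular:

(a) Under (P1), $M_k(t)\to0$ for all $k\ge1$ as $t\to\infty$ outside a single set of times of zero density.

(b) Under (P2), for every $\eta>0$ there is $c>0$ such that
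\begin{equation}
|M_k(t)|\le\frac{2}{k-2}\,(c\,t^\beta)^{2-k}\quad\text{for all }k\ge3, \label{rate}
\end{equation}
outside a set of times of upper density at most $\eta$.
\end{theorem}

{\it Proof.} When $d<\min(\rho,R/4)$, Lemma \ref{fjord} and (\ref{WE}) give $c_0\le\rho^2\cD+(B\rho)^{3/2}E$. We integrate over these times and use (\ref{budget}). This proves (\ref{time}).

For (a), $J(T)=o(T)$. We can therefore choose a nondecreasing function $\rho(t)\to\infty$ with $\rho\le R/4$ and $\rho(T)^2J(T)=o(T)$. By (\ref{time}) with $\rho=\rho(T)$, the times at which $d(t)<\rho(t)$ have zero density. At all other times we apply (\ref{Md}).

For (b), take $c\le1$ so small that $ct^\beta\le R(t)/4$ for all $t$. This is possible because $\beta\le(1-\beta)/2$. Now use (\ref{time}) with $\rho=cT^\beta$ and $J=O(T^{1-2\beta})$. The times at which $d<ct^\beta$ have upper density at most a constant times $c^{3/2}$, which is below $\eta$ for small $c$. Again (\ref{Md}) applies at all other times. \hfill$\square$

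For the pumping law of Ref.~\cite{LTMS}, Eq.~(\ref{rate}) gives the rate $t^{-(k-2)/3}$. This holds for every value of $C$, and with the wetting correction.

\subsection{Bubbles without symmetry}

In general the oil can pass over a given point, so we first let the origin vary. Write $M_k(t;a)$ for the moments about $a\in\Omega(t)$.

\begin{theorem}\label{gen}
For every solution, every time $t$ and every $0<\eta<1$,
\begin{equation}
|M_k(t;a)|\le\frac{2}{k-2}\Bigl(\frac{2J(t)}{\eta R^2}\Bigr)^{k-2}
\quad\text{for all }k\ge3, \label{typical}
\end{equation}
except for points $a$ that fill at most a fraction $\eta$ of the bubble. The right side tends to zero under (P1) and is $O(t^{-\beta(k-2)})$ under (P2). For constant $C>0$,
\begin{equation}
\limsup_{t\to\infty}\frac LR\le1+\frac C8. \label{iso}
\end{equation}
\end{theorem}

{\it Proof.} In a Jordan domain of perimeter $2\pi L$, the points within distance $\rho$ of the boundary have area at most $2\pi L\rho$ \cite{Nagy}. We take $\rho=\eta R^2/2J$ and use $L\le J$ and (\ref{Md}). This gives (\ref{typical}), and the rates follow from Sec.~III\,B.

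For constant $C$ we have $L\le J=O(R)$ and $\dot R=C\gamma/R^2$. Equation (\ref{master}) with $\theta=1$ then gives $\ud L/\ud R\le1+C/8+O(R^{-1/3})$, which implies (\ref{iso}). \hfill$\square$

For slow pumping we need neither symmetry nor exceptional sets.

\begin{theorem}\label{slow}
(a) If $B=0$ and $C(t)\le12$, then $L/R$ is nonincreasing for every solution.

(b) Let $C$ be constant with $0<C<12$. Choose $m$ with $C/12<m<1$, and with $m>2/3$ if $B>0$. Then, for every solution and every fixed origin, $|z|=R+O(R^{(1+m)/2})$ uniformly on $\Gamma(t)$. Moreover, for each $k\ge1$,
\begin{equation}
R^{k-2}M_k=O\bigl(t^{-(1-m)/6}\bigr). \label{amp}
\end{equation}
\end{theorem}

{\it Proof.} For (a), Eqs.~(\ref{master}) and (\ref{twelve}) with $\theta=1$ give $\dot L\le L\dot R/R$.

For (b), constants $K$ may depend on the solution and on $m$. We take $\theta=C/12m<1$. By (\ref{twelve}) and $R\le r$, the bracket on the right of (\ref{master}) is at most $1-m+mL/R$. Since $L\le KR$, the excess $\Delta=L-R$ obeys
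\[
\dot\Delta+\frac{1-\theta}{2\pi}\gamma\cD
\le\Bigl(\frac{m\Delta}{R}+KBR^{-1/3}\Bigr)\dot R.
\]
We integrate first with the factor $R^{-m}$, and then without it, to obtain
\begin{equation}
\Delta\le KR^m,\qquad\int_0^t\cD\,\ud t'\le KR^m. \label{excess}
\end{equation}

Bonnesen's inequality for Jordan curves \cite{Osserman} states that the circumradius and the inradius differ by at most $2(L^2-R^2)^{1/2}$. Let $a(t)$ be the center of a largest inscribed disk. Then
\[
\bigl||z-a|-R\bigr|\le H\equiv KR^{(1+m)/2}\quad\text{on }\Gamma.
\]
It remains to locate $a$, and we may assume $H\le R/2$. The centroid $z_c$ of the bubble lies within $KH$ of $a$. So does $u_0$. Indeed, $\log[(f-a)/w]$ is analytic in $|w|>1$, its real part is within $KH/R$ of $\log R$, and its coefficient of $1/w$ is $(u_0-a)/r$.

By (\ref{model}),
\begin{align*}
\frac{\ud}{\ud t}(\pi R^2z_c)&=\oint_\Gamma zV\,\ud l\\
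&=Qu_0-2\pi\gamma\Bigl(r\bar q_1+\sum_{j\ge1}ju_jq_j\Bigr).
\end{align*}
With (\ref{area}) this gives $|\dot z_c|\le K(H\dot R+\sqrt\cD)/R$. The radius doubles in a time of order $R^3$. By (\ref{excess}) and the Cauchy-Schwarz inequality, $z_c$ moves by at most $KR^{(1+m)/2}$ during that time. Summing over successive doublings gives $|z_c|\le KH$, and so $|a|\le KH$.

Thus $D$ differs from $\{|z|>R\}$ only within an annulus of width $KH$. The moments of $\{|z|>R\}$ vanish, so $M_k=O(HR^{1-k})$. This is (\ref{amp}). \hfill$\square$

\subsection{Sharpness}

Throughout this subsection $B=0$. The exponent in (\ref{rate}) for $\beta=1/3$ is attained by self-similar bubbles. These are the shapes computed in Refs.~\cite{LLLC,LLFP}. We give a short existence proof near the circle.

For constant $C$, a curve grows by dilation if $V=(\dot R/R)\,z\cdot\nu$, that is, if
\[
N\equiv C(R^{-1}\partial_\nu g-R^{-3}z\cdot\nu)+\partial_\nu q=0.
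\]
This equation is invariant under dilation, and $\oint N\,\ud l=0$ for every curve. Take $|z|=1+h(\alpha)$, with $h$ even, $2\pi/n$-periodic and of zero mean. Near $h=0$, the map $(h,C)\mapsto N\,\ud l/\ud\alpha$ is smooth from such functions in the H\"older class $C^{3,1/2}$ to such functions in $C^{0,1/2}$. This follows from Schauder theory after the Dirichlet problems are transferred to a fixed domain. The map vanishes at $h=0$.

For $h\propto\cos k\alpha$ we have, to first order, $R=1$, $z\cdot\nu=1+h$, $\partial_\nu g=1+(k-1)h$ and $\partial_\nu q=-k(k^2-1)h$. The linearization is thus the Fourier multiplier
\[
C(k-2)-k(k^2-1),\qquad k=n,2n,\ldots,
\]
which is Fredholm of index zero. The numbers $C_k=k(k^2-1)/(k-2)$ increase strictly for $k\ge3$. At $C=C_n$ the kernel and the cokernel are therefore spanned by $\cos n\alpha$, and the $C$-derivative of the multiplier on this mode is $n-2\ne0$.

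These are the hypotheses of the Crandall-Rabinowitz theorem \cite{CR}. It yields solutions $h=\epsilon\cos n\alpha+o(\epsilon)$ with $C\to C_n$ as $\epsilon\to0$. For them
\[
M_n=\frac{1}{\pi(n-2)}\int_0^{2\pi}\frac{e^{-in\alpha}\,\ud\alpha}{(1+h)^{n-2}}=-\epsilon+o(\epsilon).
\]
As such a bubble grows, $M_n$ is a nonzero constant times $R^{2-n}$. Hence the exponent $(k-2)/3$ cannot be increased for any $k\ge3$. Since $C_3=24$, the number 12 in Theorem \ref{slow}(b) cannot be replaced by any number above 24, the linear instability threshold.

The decay also need not be monotone. Take $f=w+uw^{1-n}$ with $u$ real and small. Then $M_{2n}=-\langle f^{-2n}\bar f\,wf'\rangle=0$, since only negative powers of $w$ occur. In (\ref{law}) we have $\nu^2\ud l=w^2(f')^{3/2}(\overline{f'})^{-1/2}\ud\phi$. Expanding in $u$ gives
\[
\frac{\ud M_{2n}}{\ud t}=\frac32\gamma n(2n+1)(n-1)^2u^2+O(u^3).
\]
So $|M_{2n}|$ initially grows, whatever the pumping rate.

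\section{DISCUSSION}

\subsection{Decay of the moments}

The decay reported in Ref.~\cite{LTMS} was an observation on 26 bubbles. We have shown that long-time decay follows from the equations of motion, for interfaces arbitrarily far from a circle. In the standard model, the pump can sustain a dissipation $\cD$ of order at most $Q^2/\gamma^2+R^{-2}$ on average. A fjord that reaches to a distance $d<R/4$ from the center of a symmetric bubble requires $\cD\ge c_0/d^{\,2}$. As the pumping slows, the fjords must therefore retreat, and all the moments decay together.

The bound (\ref{iso}) also gives a rigorous form of the suppression of branching seen in Refs.~\cite{LLFP,Anjos}. At constant $C$ the perimeter grows no faster than the square root of the area. The limiting ratio has a bound that is independent of the initial shape and of the wetting coefficient.

\subsection{Limitations and open questions}

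We have not proved that classical solutions exist for all time, and the estimates stop if a fjord or a finger pinches off. Theorem \ref{sym} allows exceptional times, and we do not know whether they occur. Its constant $c_0$ is too small for a numerical comparison with experiment. For a bubble without symmetry and $C\ge12$, we obtain decay about most origins but not about a prescribed one.

At a constant pumping rate ($\beta=0$), Eqs.~(\ref{rate}) and (\ref{typical}) give boundedness but not decay. The limit of zero surface tension is borderline in the same way. For $B=0$, Eqs.~(\ref{law}) and (\ref{budget}) give
\[
\Bigl|\frac{\ud M_k}{\ud t}\Bigr|\le\frac{2k(k+1)\,\gamma J}{d^{\,k+2}},
\]
and $\gamma J$ stays bounded as $\gamma\to0$. While the oil keeps a fixed distance from the origin, the moments therefore change at a bounded rate, however fine the fingers become. Whether that rate always tends to zero with $\gamma$ remains open.

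\begin{thebibliography}{99}

\bibitem{ST} P. G. Saffman and G. I. Taylor, Proc. R. Soc. London A {\bf 245}, 312 (1958).

\bibitem{PH} C.-W. Park and G. M. Homsy, J. Fluid Mech. {\bf 139}, 291 (1984).

\bibitem{Bataille} J. Bataille, Rev. Inst. Fr. P\'et. {\bf 23}, 1349 (1968).

\bibitem{Paterson} L. Paterson, J. Fluid Mech. {\bf 113}, 513 (1981).

\bibitem{Richardson} S. Richardson, J. Fluid Mech. {\bf 56}, 609 (1972).

\bibitem{LTMS} A. Leshchiner, M. Thrasher, M. B. Mineev-Weinstein, and H. L. Swinney, Phys. Rev. E {\bf 81}, 016206 (2010); arXiv:0901.3128.

\bibitem{LLLC} S. Li, J. S. Lowengrub, P. H. Leo, and V. Cristini, J. Cryst. Growth {\bf 267}, 703 (2004).

\bibitem{LLFP} S. Li, J. S. Lowengrub, J. Fontana, and P. Palffy-Muhoray, Phys. Rev. Lett. {\bf 102}, 174501 (2009).

\bibitem{Anjos} P. H. A. Anjos {\it et al.}, {\it Controlling fingering instabilities in Hele-Shaw flows in the presence of wetting film effects}, arXiv:2103.05206.

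\bibitem{Chen} X. Chen, Arch. Ration. Mech. Anal. {\bf 123}, 117 (1993).

\bibitem{CP} P. Constantin and M. Pugh, Nonlinearity {\bf 6}, 393 (1993).

\bibitem{YT} J. Ye and S. Tanveer, arXiv:0810.2980.

\bibitem{CCS} C. H. A. Cheng, D. Coutand, and S. Shkoller, arXiv:1208.6213.

\bibitem{Lin} Y.-L. Lin, arXiv:0906.0916.

\bibitem{Bernis} F. Bernis, {\it Integral inequalities with applications to nonlinear degenerate parabolic equations}, in {\it Nonlinear Problems in Applied Mathematics} (SIAM, Philadelphia, 1996).

\bibitem{JMPS} V. Julin, M. Morini, M. Ponsiglione, and E. Spadaro, Math. Ann. {\bf 387}, 1969 (2023).

\bibitem{Pommerenke} Ch. Pommerenke, {\it Boundary Behaviour of Conformal Maps} (Springer, Berlin, 1992).

\bibitem{Carleman} T. Carleman, Math. Z. {\bf 9}, 154 (1921).

\bibitem{Nagy} B. Sz.-Nagy, Acta Sci. Math. (Szeged) {\bf 20}, 36 (1959).

\bibitem{Osserman} R. Osserman, Amer. Math. Monthly {\bf 86}, 1 (1979).

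\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).

\end{thebibliography}

\end{document}
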